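\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\nil}{\mathfrak{u}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rec}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
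\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Exploded Jacobi--Trudi determinants]{The Schur-positive exploded\\ Jacobi--Trudi determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replace each entry $h_n$ of the Jacobi--Trudi matrix of a partition $\mu$ by the Schur function of the rectangle with $k$ rows of length $n$. Bergeron and McNamara asked when the resulting ``exploded'' determinant is Schur-positive. They settled the case of two rows, found computer evidence for three, and observed failures for four. We answer their question completely: for every $k\geq 2$, the determinant is Schur-positive if and only if $\mu_4\leq 1$. We also treat skew shapes, and show in particular that the Toeplitz matrix of rectangular Schur functions has Schur-positive minors up to order three. The positivity comes from an exact complex of six generalized Verma modules for $\gl_{3k}$, which has no counterpart with four or more blocks.
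\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

A symmetric function is \emph{Schur-positive} if all the coefficients of its expansion in Schur functions are non-negative. Such a function is the character of a representation of a general linear group, so a Schur-positive difference records the inclusion of one representation in another. The most studied differences are the quadratic ones,
\begin{equation}\label{quadratic}
s_\lambda s_\rho-s_\mu s_\nu ,
\end{equation}
and much is now known about them. The sorting conjecture of Fomin, Fulton, Li and Poon \cite{FFLP} and its skew version, due to Bergeron and McNamara \cite{BM}, were proved by Lam, Postnikov and Pylyavskyy \cite{LPP}. A more general conjecture of the latter authors was recently proved by Speyer \cite{Speyer}. Further extensions appear in \cite{CCPS,LN}.

These results can be viewed as log-concavity properties, that is, as statements about determinants of order two. It is natural to ask whether they are the first step of a total positivity of higher order. Bergeron and McNamara put this question in a precise form at the end of \cite{BM}. Fix an integer $k\geq1$, and write
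\[
\rec{n}:=s_{(n^k)}
\]
for the Schur function of the rectangle with $k$ rows of length $n$, with $\rec0=1$ and $\rec n=0$ for $n<0$. Let $\Phi_k$ be the endomorphism of the ring of symmetric functions that sends $h_n$ to $\rec n$. For a partition $\mu$ with $p$ parts,
\[
\Phi_k(s_\mu)=\det\big(\rec{\mu_i-i+j}\big)_{i,j=1}^p
\]
is the \emph{exploded Jacobi--Trudi determinant} of $\mu$. When $k=1$ it is just $s_\mu$. When $p=2$ it has the form \eqref{quadratic}, and it is Schur-positive by \cite[Section 7]{BM}; the case of equal parts goes back to Kirillov \cite{Kir}. Bergeron and McNamara checked Schur-positivity for $p=3$ up to degree $90$, noted that it can fail for $p=4$, and asked when it holds. We know of no later progress on this question. Our main result is its answer.

\begin{theorem}\label{main}
Let $k\geq2$, and let $\mu$ be any partition. Then $\Phi_k(s_\mu)$ is Schur-positive if and only if $\mu_4\leq1$.
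\end{theorem}

In other words, the admissible partitions are those of the form $(a,b,c,1^m)$, where zero parts are allowed when $m=0$, and the answer does not depend on $k$. For $m=0$ the theorem says that the cubic difference
\begin{multline*}
\rec a\rec b\rec c+\rec{a+1}\rec{b+1}\rec{c-2}+\rec{a+2}\rec{b-1}\rec{c-1}\\
-\rec a\rec{b+1}\rec{c-1}-\rec{a+1}\rec{b-1}\rec c-\rec{a+2}\rec b\rec{c-2}
\end{multline*}
is Schur-positive whenever $a\geq b\geq c\geq0$. Both directions of Theorem~\ref{main} are special cases of statements about skew shapes.

\begin{theorem}\label{positive}
Let $k\geq1$. Suppose that rows $i$ and $i+1$ of the skew shape $\theta$ have at most one column in common, for every $i\geq3$. Then $\Phi_k(s_\theta)$ is Schur-positive.
\end{theorem}

\begin{theorem}\label{negative}
Let $k\geq2$. If the skew shape $\theta$ contains a rectangle with four rows and two columns, then $\Phi_k(s_\theta)$ is not Schur-positive.
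\end{theorem}

A partition with $\mu_4\leq1$ satisfies the hypothesis of Theorem~\ref{positive}, and every other partition satisfies that of Theorem~\ref{negative}. So these two results imply Theorem~\ref{main}. They leave some skew shapes undecided (see Remark~\ref{gap}). We make no claim about the general classification of the differences \eqref{quadratic}, or about their analogues for other root systems \cite{CFS}.

\begin{remark}
Several of our ingredients come from earlier work. Zelevinsky \cite{Zel} and Akin \cite{Akin} obtained the ordinary Jacobi--Trudi identity by applying a functor to the Bernstein--Gelfand--Gelfand resolution, and we use a parabolic form of that functor. The maps between generalized Verma modules in Lemma~\ref{singular} are classical; see \cite{Mat}. Our exactness proof adapts the acyclicity lemma of Peskine and Szpiro \cite{PS}. When $\theta$ is a ribbon, Theorem~\ref{positive} is a known consequence of the Koszul property of the Pl\"ucker algebra; see \cite{PP,Van}. Similar determinants attached to quadrics are studied in \cite{SV}, and Hadamard products of Jacobi--Trudi matrices in \cite{AKOS}. Numerical total positivity of matrices of contiguous minors is studied in \cite{FGJ}. The main new ingredients here are the exactness statement in Theorem~\ref{resolution}, the vanishing estimate in Proposition~\ref{vanishing}, and the degeneration used in Section~\ref{sec:negative}.
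\end{remark}

The paper is arranged as follows. Section~\ref{sec:background} fixes notation. In Section~\ref{sec:verma} we build a complex of generalized Verma modules and prove that it is exact. Section~\ref{sec:three} turns it into a complex of representations whose Euler characteristic is an exploded determinant of order three. In Section~\ref{sec:ribbon} we allow further rows and finish the proof of Theorem~\ref{positive}. Section~\ref{sec:negative}, whose main argument is independent of the three preceding sections, contains the proof of Theorem~\ref{negative}. None of the proofs relies on a computer.

\section{Background and Notation}\label{sec:background}

We follow \cite{Mac} for symmetric functions, and denote their ring by $\Lambda$. We count $0$ as Schur-positive. The skew shape $\theta=\kappa/\tau$ consists of the cells $(i,j)$ with $\tau_i<j\leq\kappa_i$. The cell $(i,j)$ lies in \emph{row} $i$, \emph{column} $j$ and \emph{diagonal} $j-i$. An \emph{initial part} of $\theta$ is a shape $\xi/\tau$ with $\tau\subseteq\xi\subseteq\kappa$. If $\kappa$ has at most $p$ parts, the Jacobi--Trudi identity reads
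\[
s_{\kappa/\tau}=\det\big(h_{\kappa_i-\tau_j-i+j}\big)_{i,j=1}^p .
\]
After transposing the matrix and reversing the order of its rows and of its columns, this becomes
\begin{equation}\label{JT}
s_{\kappa/\tau}=\det\big(h_{\nu_i-\lambda_j}\big)_{i,j=1}^p,
\qquad \nu_{p+1-i}=i-\tau_i,\quad \lambda_{p+1-i}=i-\kappa_i .
\end{equation}
Here $\lambda$ and $\nu$ are strictly decreasing sequences of integers. From now on these two letters always denote elements of $\Z^p$.

A ring homomorphism $\phi$ from $\Lambda$ to a commutative ring is determined by its \emph{series} $\sum_n\phi(h_n)t^n$. If the series of $\phi$ is the product of those of $\phi_1$ and $\phi_2$, then
\begin{equation}\label{coproduct}
\phi(s_\theta)=\sum_{\theta'}\phi_1(s_{\theta'})\,\phi_2(s_{\theta\setminus\theta'}),
\end{equation}
where $\theta'$ runs over the initial parts of $\theta$.

Two non-empty skew shapes $\theta$ and $\eta$ can be joined in two ways. Let $u$ be the leftmost cell of the last row of $\theta$, and let $u'$ be the rightmost cell of the first row of $\eta$. In $\theta\cdot\eta$ we put $u'$ in the column of $u$, in the next row. In $\theta\odot\eta$ we put $u'$ immediately to the left of $u$. Comparing the entries of $u$ and $u'$ in a pair of semistandard tableaux gives the familiar identity
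\begin{equation}\label{join}
s_\theta s_\eta=s_{\theta\cdot\eta}+s_{\theta\odot\eta}.
\end{equation}
For a composition $\alpha=(\alpha_1,\alpha')$ with first part $\alpha_1$, let $r_\alpha$ be the Schur function of the \emph{ribbon} with row lengths $\alpha$, in which consecutive rows share exactly one column. A special case of \eqref{join} is
\begin{equation}\label{ribbon}
h_d\,r_\alpha=r_{(d,\alpha)}+r_{(d+\alpha_1,\alpha')}\qquad(d\geq1).
\end{equation}

Let $V$ be a complex vector space of finite dimension at least $k$. To prove that a symmetric function is Schur-positive, it suffices to show that it gives the character of a representation of $GL(V)$ for every such $V$. The \emph{Pl\"ucker algebra} $R=\bigoplus_{d}R_d$ is the subalgebra of $\Sym(\C^k\otimes V)$ generated by the $k\times k$ minors, which are given degree one. The space $R_d$ is the irreducible representation with character $\rec d$, and $R_d=0$ for $d<0$.

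A finitely generated graded $R$-module $N$ is \emph{$d$-linear} if $\Tor_j^R(N,\C)$ is concentrated in degree $d+j$ for every $j$. Equivalently, $N$ has a graded free resolution whose $j$th term is generated in degree $d+j$. We will use the theorem that $R$ is \emph{Koszul} \cite{Kempf}, which means that the module $\C$ is $0$-linear.

\section{A Resolution by Generalized Verma Modules}\label{sec:verma}

Let $W=W_1\oplus\dots\oplus W_p$, with each $W_j=\C^k$, and let $\g=\gl(W)$. Denote by $\lv$, $\nil$ and $\bar\nil$ the subalgebras of block diagonal, strictly block upper triangular and strictly block lower triangular matrices. Put $\p=\lv\oplus\nil$ and $\bar\p=\lv\oplus\bar\nil$. For $\lambda\in\Z^p$ define a character of $\lv$ by
\[
\chi_\lambda(X_1,\dots,X_p)=\sum_j\big(\lambda_j-(p-j)k\big)\tr X_j .
\]
Let $\C_\lambda$ be the corresponding one-dimensional module, with $\nil$ or $\bar\nil$ acting by zero as needed. The scalar generalized Verma module
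\[
M(\lambda):=U(\g)\otimes_{U(\p)}\C_\lambda
\]
is free of rank one over the Noetherian domain $U:=U(\bar\nil)$, with generator $v_\lambda$. The shift in $\chi_\lambda$ is chosen so that, for $\rho=(pk-1,\dots,1,0)$, the coordinates of $\chi_\lambda+\rho$ in the $j$th block form the interval
\[
I(\lambda_j):=\{\lambda_j,\lambda_j+1,\dots,\lambda_j+k-1\}.
\]

We work in the parabolic category $\cO$ of finitely generated $\g$-modules that are locally $\p$-finite and are direct sums of integral weight spaces. Two $\lv$-dominant integral weights $\gamma$ and $\gamma'$ are \emph{linked} if $\gamma'+\rho$ is a permutation of $\gamma+\rho$. We need the following standard facts; see \cite[Chapter 9]{Hum} and \cite{CPS}.
\begin{itemize}
\item[(O1)] Each composition factor of $M(\lambda)$, apart from its simple quotient, has a highest weight $\gamma<\chi_\lambda$ linked to $\chi_\lambda$. The projective cover of $M(\lambda)$ maps onto it, with a kernel that is filtered by generalized Verma modules whose highest weights $\gamma>\chi_\lambda$ are linked to $\chi_\lambda$.
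\item[(O2)] There is an exact duality $N\mapsto N^\vee$ on $\cO$, and there is a natural isomorphism $\Hom_\g(N,M(\nu)^\vee)\cong\Hom_{\bar\p}(N,\C_\nu)$.
\item[(O3)] If $E\in\cO$ is finite-dimensional, then $\Ext^i_\cO(M(\lambda)\otimes E,M(\nu)^\vee)=0$ for all $i>0$.
\end{itemize}
Let $\sigma_j$ denote the transposition of the $j$th and $(j+1)$st coordinates of $\Z^p$.

\begin{lemma}\label{extreme}
Let $\lambda\in\Z^p$.
\begin{itemize}
\item[(i)] If $\lambda$ is weakly decreasing, then $M(\lambda)$ is projective in $\cO$.
\item[(ii)] If $\lambda$ is weakly increasing, then $M(\lambda)$ is simple.
\item[(iii)] If $p=3$ and $\lambda_1=\lambda_2-1\geq\lambda_3$, then $M(\lambda)$ has projective dimension at most one.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Let $\gamma$ be linked to $\chi_\lambda$, and let $A_j$ be the set of coordinates of $\gamma+\rho$ in the $j$th block. Each $A_j$ consists of $k$ distinct integers. The multiset union of the $A_j$ equals that of the $I(\lambda_j)$.

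(i) Suppose that $\gamma\geq\chi_\lambda$. Then the sum of $A_1$ is at least the sum of $I(\lambda_1)$. No element of $A_1$ exceeds $\lambda_1+k-1$, so $A_1=I(\lambda_1)$. Removing this block and repeating the argument gives $\gamma=\chi_\lambda$. Now apply (O1).

(ii) The same argument, with the inequalities reversed, shows that $\gamma\leq\chi_\lambda$ forces $\gamma=\chi_\lambda$.

(iii) Suppose that $\gamma\geq\chi_\lambda$. The sum of $A_3$ is at most the sum of $I(\lambda_3)$, and no element of $A_3$ is less than $\lambda_3$. Hence $A_3=I(\lambda_3)$. Both $A_1$ and $A_2$ must then contain the $k-1$ elements of $I(\lambda_1)\cap I(\lambda_2)$. There are two ways to distribute the two remaining elements, so $\gamma$ is $\chi_\lambda$ or $\chi_{\sigma_1\lambda}$. The kernel in (O1) is therefore filtered by copies of $M(\sigma_1\lambda)$. This module is projective by (i), and hence so is the kernel.
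\end{proof}

For $i>j$, let $F_{ij}$ be the $k\times k$ matrix whose entries are the matrix units of $\g$ in block row $i$ and block column $j$. The entries of $F_{ij}$ commute with one another, so we may set
\[
\delta_j:=\det F_{j+1,j}\in U .
\]

\begin{lemma}\label{singular}
If $t=\lambda_j-\lambda_{j+1}\geq0$, then $v_{\sigma_j\lambda}\mapsto\delta_j^tv_\lambda$ defines an injective homomorphism $M(\sigma_j\lambda)\to M(\lambda)$.
\end{lemma}

\begin{proof}[\bf Proof]
The algebra $\lv$ acts on $\delta_j^tv_\lambda$ through $\chi_{\sigma_j\lambda}$. We must show that $\nil$ kills this vector; injectivity then holds because $U$ is a domain. The blocks $(i,i+1)$ generate $\nil$, and those with $i\neq j$ commute with $\delta_j$. So we may take $p=2$ and $j=1$.

Write $F=F_{21}$ and identify $M(\lambda)$ with the polynomial ring in the entries $f_{lm}$ of $F$. Put $\partial_{lm}=\partial/\partial f_{lm}$. The commutation relations of $\gl_{2k}$ show that the matrix unit in position $(u,w)$ of block $(1,2)$ acts as
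\[
(\lambda_1-\lambda_2-k)\,\partial_{wu}-\sum_{l,m}f_{lm}\,\partial_{wm}\partial_{lu}.
\]
We have $\partial_{lu}\det F=(F^{-1})_{ul}\det F$ and $\partial_{wm}(F^{-1})_{ul}=-(F^{-1})_{uw}(F^{-1})_{ml}$. It follows that this operator sends $(\det F)^t$ to
\[
t\,(\lambda_1-\lambda_2-t)\,(F^{-1})_{uw}(\det F)^t,
\]
which is zero.
\end{proof}

For the rest of this section $p=3$.

\begin{lemma}\label{factor}
Suppose that $t=\lambda_j-\lambda_{j+1}\geq0$ and that $\lambda'_j\leq\lambda'_{j+1}$. Then every homomorphism $M(\lambda')\to M(\lambda)$ has its image in $U\delta_j^tv_\lambda$.
\end{lemma}

\begin{proof}[\bf Proof]
The derivation $(\ad\delta_j)$ has square zero on $\bar\nil$, so it is locally nilpotent on $U$. Hence, for each $x\in U$, the element
\[
\delta_j^nx=\sum_i\binom ni(\ad\delta_j)^i(x)\,\delta_j^{n-i}
\]
lies in $U\delta_j^t$ once $n$ is large. Thus every vector of $M(\lambda)/U\delta_j^tv_\lambda$ is killed by a power of $\delta_j$.

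Under $\gl(W_j\oplus W_{j+1})$, the vector $v_{\lambda'}$ generates a scalar generalized Verma module. This module is simple by Lemma~\ref{extreme}(ii), and $\delta_j$ acts injectively on it. Its image in the quotient above must therefore be zero.
\end{proof}

Now fix $\lambda_1>\lambda_2>\lambda_3$, and put $a=\lambda_1-\lambda_2$, $b=\lambda_2-\lambda_3$ and $v=v_\lambda$. Repeated use of Lemma~\ref{singular} gives submodules $M_{ijl}\cong M(\lambda_i,\lambda_j,\lambda_l)$ of $M_{123}:=M(\lambda)$, namely
\begin{gather*}
M_{213}=U\delta_1^av,\qquad M_{132}=U\delta_2^bv,\\
M_{231}=U\delta_2^{a+b}\delta_1^av,\qquad M_{312}=U\delta_1^{a+b}\delta_2^bv,\\
M_{321}=U\delta_1^b\delta_2^{a+b}\delta_1^av=U\delta_2^a\delta_1^{a+b}\delta_2^bv .
\end{gather*}
The two expressions for $M_{321}$ agree. Indeed, both are simple by Lemma~\ref{extreme}(ii), and two non-zero left ideals of a Noetherian domain always meet. By Lemma~\ref{factor}, both $M_{231}$ and $M_{312}$ lie in $M_{213}\cap M_{132}$. We therefore have a complex
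\begin{equation}\label{complex}
0\longrightarrow M_{321}\longrightarrow M_{231}\oplus M_{312}\longrightarrow M_{213}\oplus M_{132}\longrightarrow M_{123},
\end{equation}
with maps $x\mapsto(x,-x)$, $(y,z)\mapsto(y+z,-y-z)$ and $(y,z)\mapsto y+z$. We denote it by $M_\bullet$, with $M_{123}$ in degree zero.

\begin{theorem}\label{resolution}
The sequence \eqref{complex} is exact. Thus $M_\bullet$ is a resolution of the module
\[
Q:=M_{123}/(M_{213}+M_{132}).
\]
\end{theorem}

Before giving the proof, we recall three facts about the characteristic variety $\Ch(N)\subseteq\bar\nil^*$ of a finitely generated $U$-module $N$, taken with respect to the usual filtration of $U$. All of them can be found in \cite[Appendix D]{HTT}.
\begin{itemize}
\item[(C1)] If $N'$ is a subquotient of $N$, then $\Ch(N')\subseteq\Ch(N)$.
\item[(C2)] (Gabber \cite{Gab}) If two polynomials vanish on $\Ch(N)$, so does their Poisson bracket.
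\item[(C3)] $\Ext^i_U(N,U)=0$ whenever $i$ is less than the codimension of $\Ch(N)$.
\end{itemize}

\begin{proof}[\bf Proof of Theorem~\ref{resolution}]
We must show that the two modules
\[
H_2=(M_{231}\cap M_{312})/M_{321},\qquad
H_1=(M_{213}\cap M_{132})/(M_{231}+M_{312})
\]
vanish. We first show that they are small.

Regard the entries of $F_{21}$, $F_{32}$ and $F_{31}$ as coordinates on $\bar\nil^*$. Let $d_1=\det F_{21}$ and $d_2=\det F_{32}$ be the symbols of $\delta_1$ and $\delta_2$. For $t\geq1$, the variety $\Ch(U/U\delta_j^t)$ is the hypersurface $d_j=0$. The module $H_2$ is contained in both
\[
M_{231}/M_{321}\cong U/U\delta_1^b\qquad\text{and}\qquad M_{312}/M_{321}\cong U/U\delta_2^a .
\]
The module $H_1$ is a subquotient of both
\[
M_{132}/M_{312}\cong U/U\delta_1^{a+b}\qquad\text{and}\qquad M_{213}/M_{231}\cong U/U\delta_2^{a+b}.
\]
By (C1), the characteristic varieties of $H_1$ and $H_2$ lie in $Z=\{d_1=d_2=0\}$. This variety is the product of two irreducible hypersurfaces and an affine space, so it is irreducible of codimension two. By (C2), the bracket
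\[
\{d_2,d_1\}=\tr\big(\adj(F_{21})\adj(F_{32})\,F_{31}\big)
\]
also vanishes on $\Ch(H_1)$ and $\Ch(H_2)$; here $\adj$ denotes the adjugate matrix. The bracket does not vanish on all of $Z$, since it equals $1$ when $F_{21}=F_{32}=\mathrm{diag}(0,1,\dots,1)$ and $F_{31}$ is the identity. Hence both characteristic varieties have codimension at least three, and (C3) gives
\[
\Ext^i_U(H_j,U)=0\qquad(i\leq2,\ j=1,2).
\]

By dimension shifting, it follows that $\Hom_U(H_j,X)=0$ for every module $X$ having a resolution of length at most two by finitely generated free modules. Since $H_2$ embeds in $U/U\delta_1^b$, we get $H_2=0$. This in turn says that
\[
0\longrightarrow M_{321}\longrightarrow M_{231}\oplus M_{312}\longrightarrow M_{213}
\]
is a free resolution of $M_{213}/(M_{231}+M_{312})$. That module contains $H_1$, so $H_1=0$.
\end{proof}

\section{Determinants of Order Three}\label{sec:three}

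We now pass from $\g$ to $GL(V)$. The two act on
\[
S:=\Sym(W^*\otimes V)=\bigotimes_{j=1}^p\Sym(W_j^*\otimes V),
\]
and their actions commute. By the Cauchy identity, the subspace of $\Sym(W_j^*\otimes V)$ on which $\gl(W_j)$ acts through the character $-d\tr$ is $R_d$. For $\nu\in\Z^p$, define a contravariant functor from $\cO$ to representations of $GL(V)$ by
\[
\cF_\nu(N):=\Hom_{\bar\p}(N,S\otimes\C_\nu).
\]
As a $\bar\p$-module, $M(\lambda)$ is induced from the character $\chi_\lambda$ of $\lv$. So evaluation at $v_\lambda$ gives
\begin{equation}\label{value}
\cF_\nu(M(\lambda))=R_{\nu_1-\lambda_1}\otimes\dots\otimes R_{\nu_p-\lambda_p}\subseteq S .
\end{equation}
Under this identification, the inclusion of Lemma~\ref{singular} becomes the action of $\delta_j^t$ on $S$.

Let $S^d$ be the part of $S$ of degree $d$. By (O2),
\begin{equation}\label{adjoint}
\cF_\nu(N)=\bigoplus_d\Hom_\g\big(N\otimes(S^d)^*,M(\nu)^\vee\big).
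\end{equation}
In particular, Lemma~\ref{extreme}(i) shows that \emph{$\cF_\nu$ is exact when $\nu$ is weakly decreasing}.

Take $p=3$, fix $\lambda_1>\lambda_2>\lambda_3$, and let $C^\bullet(\nu):=\cF_\nu(M_\bullet)$. This is a cochain complex in degrees $0$ to $3$. By \eqref{value}, its Euler characteristic is
\begin{equation}\label{euler}
\sum_i(-1)^i\ch C^i(\nu)=\det\big(\rec{\nu_i-\lambda_j}\big)_{i,j=1}^3 .
\end{equation}
In the next section we will need to control its cohomology even when $\nu$ is not decreasing.

\begin{proposition}\label{vanishing}
Suppose that $\nu_2>\nu_3$. Then $H^i(C^\bullet(\nu))=0$ for all $i>\max\{0,\nu_2-\nu_1\}$.
\end{proposition}

\begin{proof}[\bf Proof]
By Theorem~\ref{resolution}, the complex $M_\bullet\otimes(S^d)^*$ resolves $Q\otimes(S^d)^*$. By (O3), this resolution may be used to compute extensions with $M(\nu)^\vee$. So \eqref{adjoint} gives
\[
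H^i(C^\bullet(\nu))=\bigoplus_d\Ext^i_\cO\big(Q\otimes(S^d)^*,M(\nu)^\vee\big).
\]
The injective dimension of $M(\nu)^\vee$ equals the projective dimension of $M(\nu)$. Parts (i) and (iii) of Lemma~\ref{extreme} thus settle the cases $\nu_1\geq\nu_2$ and $\nu_1=\nu_2-1$.

When $\nu_1\leq\nu_2-2$, we only have to show that $H^3$ vanishes. It is enough to show that the map $\cF_\nu(M_{312})\to\cF_\nu(M_{321})$ is surjective. This map is
\[
\delta_2^a:R_{\nu_1-\lambda_3}\otimes R_{\nu_2-\lambda_1}\otimes R_{\nu_3-\lambda_2}\longrightarrow R_{\nu_1-\lambda_3}\otimes R_{\nu_2-\lambda_2}\otimes R_{\nu_3-\lambda_1}.
\]
It is the identity on the first factor. On the other two factors, it is the map obtained for $p=2$ by applying $\cF_{(\nu_2,\nu_3)}$ to the inclusion $M(\lambda_2,\lambda_1)\subseteq M(\lambda_1,\lambda_2)$. That functor is exact because $\nu_2>\nu_3$, so the map is surjective.
\end{proof}

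\begin{corollary}\label{three}
If $\lambda,\nu\in\Z^3$ are strictly decreasing, then $\det(\rec{\nu_i-\lambda_j})$ is the character of the common kernel of $\delta_1^a$ and $\delta_2^b$ on
\[
R_{\nu_1-\lambda_1}\otimes R_{\nu_2-\lambda_2}\otimes R_{\nu_3-\lambda_3}.
\]
Consequently, $\Phi_k(s_\theta)$ is Schur-positive for every skew shape $\theta$ with at most three rows. Equivalently, all minors of order at most three of the Toeplitz matrix $(\rec{j-i})_{i,j\in\Z}$ are Schur-positive.
\end{corollary}

\begin{proof}[\bf Proof]
By Proposition~\ref{vanishing}, the only cohomology of $C^\bullet(\nu)$ is $H^0$, which is the stated kernel. Now use \eqref{euler} and \eqref{JT}, adding empty rows to $\theta$ if necessary.
\end{proof}

\section{Attaching a Ribbon}\label{sec:ribbon}

To go beyond three rows, we exploit an additional structure on the complexes $C^\bullet(\nu)$. The algebra $\bar\nil$ kills $W_1^*$, and hence it kills the copy of $R$ inside $\Sym(W_1^*\otimes V)$. Multiplication by an element of $R_d$ is therefore a homomorphism of $\bar\p$-modules
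\[
S\otimes\C_{(\nu_1,\nu_2,\nu_3)}\longrightarrow S\otimes\C_{(\nu_1+d,\nu_2,\nu_3)} .
\]
It induces a natural transformation between the corresponding functors. Thus, for fixed $\nu_2$ and $\nu_3$,
\[
\mathbf C^\bullet:=\bigoplus_{m\in\Z}C^\bullet(m,\nu_2,\nu_3)
\]
is a complex of $R$-modules, graded by $m$. In terms of \eqref{value}, the algebra $R$ acts by multiplication on the first tensor factor. So each term of $\mathbf C^\bullet$ is a free $R$-module.

In this section, all $R$-modules carry a compatible polynomial action of $GL(V)$.

\begin{proposition}\label{linear}
Let $N$ be a $1$-linear $R$-module, and let $\lambda,\nu\in\Z^3$ be strictly decreasing. Then
\begin{equation}\label{mixed}
\det\begin{bmatrix}
\ch N_{\nu_1-\lambda_1}&\ch N_{\nu_1-\lambda_2}&\ch N_{\nu_1-\lambda_3}\\
\rec{\nu_2-\lambda_1}&\rec{\nu_2-\lambda_2}&\rec{\nu_2-\lambda_3}\\
\rec{\nu_3-\lambda_1}&\rec{\nu_3-\lambda_2}&\rec{\nu_3-\lambda_3}
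\end{bmatrix}
\end{equation}
is the character of a representation of $GL(V)$.
\end{proposition}

\begin{proof}[\bf Proof]
Let $D^\bullet$ be the part of degree $\nu_1$ of $\mathbf C^\bullet\otimes_RN$. By \eqref{value}, its Euler characteristic is \eqref{mixed}. It suffices to show that $H^i(D^\bullet)=0$ for $i>0$.

Choose a free resolution $P_\bullet$ of $N$ in which $P_j=R\otimes E_j$, with $E_j$ a vector space placed in degree $j+1$. Since $\mathbf C^\bullet$ is a bounded complex of free modules, $D^\bullet$ has the same cohomology as the part of degree $\nu_1$ of the total complex of $\mathbf C^\bullet\otimes_RP_\bullet$. In that total complex, $\mathbf C^i\otimes_RP_j$ sits in cohomological degree $i-j$. For fixed $j$, the part of degree $\nu_1$ of $\mathbf C^\bullet\otimes_RP_j$ is
\[
C^\bullet(\nu_1-j-1,\nu_2,\nu_3)\otimes E_j .
\]
We have $\nu_2-(\nu_1-j-1)\leq j$. So by Proposition~\ref{vanishing}, this complex has no cohomology in degrees $i>j$. The spectral sequence of the double complex, which converges because $0\leq i\leq3$, now shows that the total complex has no cohomology in positive degrees.
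\end{proof}

The modules to which we apply this are supplied by the Koszul property. The following lemma is essentially known \cite{PP,Van}, and we include its short proof.

\begin{lemma}\label{modules}
For every composition $\alpha$, possibly empty, there is a $1$-linear $R$-module $N^\alpha$ such that $\ch N^\alpha_d=\Phi_k(r_{(d,\alpha)})$ for all $d\geq1$.
\end{lemma}

\begin{proof}[\bf Proof]
First, if $N$ is $d$-linear, then its truncation $N_{\geq d+1}$ is $(d+1)$-linear. Indeed, $N/N_{\geq d+1}$ is a sum of copies of $\C$ in degree $d$, so it is $d$-linear because $R$ is Koszul. The long exact sequence shows that $\Tor_j^R(N_{\geq d+1},\C)$ vanishes in degrees above $d+j+1$. It vanishes in lower degrees because $N_{\geq d+1}$ starts in degree $d+1$.

We may therefore take $N^\emptyset=R_{\geq1}$. Let $\alpha=(\alpha_1,\alpha')$, and suppose that $N^{\alpha'}$ has been constructed. Let $N'$ be the truncation $N^{\alpha'}_{\geq\alpha_1}$, regraded so that it starts in degree zero. It is $0$-linear. Hence the map $R\otimes N'_0\to N'$ is surjective, and its kernel $N^\alpha$ is $1$-linear. For $d\geq1$,
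\[
\ch N^\alpha_d=\Phi_k\big(h_d\,r_\alpha-r_{(d+\alpha_1,\alpha')}\big),
\]
and \eqref{ribbon} finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{positive}]
The function $s_\theta$ is the product of the Schur functions of the connected components of $\theta$, and each component inherits the hypothesis. So we may assume that $\theta$ is connected and has no empty rows. By Corollary~\ref{three}, we may also assume that it has at least three rows. Then $\theta$ consists of a shape $\theta_0$ with three rows, followed by a ribbon whose row lengths form a possibly empty composition $\alpha$. Let $\lambda,\nu\in\Z^3$ be attached to $\theta_0$ as in \eqref{JT}. Note that $\nu_1-\lambda_1$ is the length of the third row, so $\nu_1-\lambda_j\geq1$ for all $j$.

We claim that
\begin{equation}\label{ribbonJT}
s_\theta=\det\begin{bmatrix}
r_{(\nu_1-\lambda_1,\alpha)}&r_{(\nu_1-\lambda_2,\alpha)}&r_{(\nu_1-\lambda_3,\alpha)}\\
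h_{\nu_2-\lambda_1}&h_{\nu_2-\lambda_2}&h_{\nu_2-\lambda_3}\\
h_{\nu_3-\lambda_1}&h_{\nu_3-\lambda_2}&h_{\nu_3-\lambda_3}
\end{bmatrix}.
\end{equation}
For empty $\alpha$, this is \eqref{JT}. For $\alpha=(\alpha_1,\alpha')$, identity \eqref{join} gives
\[
s_\theta=s_{\theta_0}r_\alpha-s_{\theta'},
\]
where $\theta'$ is obtained by merging the fourth row of $\theta$ with the third. The shape $\theta'$ has the same form as $\theta$, with $\nu_1$ replaced by $\nu_1+\alpha_1$ and $\alpha$ replaced by $\alpha'$. By \eqref{ribbon} and linearity in the first row, the determinant in \eqref{ribbonJT} satisfies the same recurrence. The claim follows by induction on the length of $\alpha$.

Applying $\Phi_k$ to \eqref{ribbonJT} gives the determinant \eqref{mixed} for the module $N^\alpha$ of Lemma~\ref{modules}. By Proposition~\ref{linear}, this is a character for every $V$.
\end{proof}

\section{Determinants That Are Not Schur-Positive}\label{sec:negative}

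The idea of this section is to extract from $\Phi_k(s_\theta)$ a simpler function, and then to specialize it to a non-zero polynomial that vanishes at a point with positive coordinates. The simpler function involves the ring endomorphism $\psi$ of $\Lambda$ defined by
\[
\psi(h_n)=h_n+1\qquad(n\geq1).
\]

\begin{lemma}\label{reduce}
Let $k\geq2$, and let $\eta$ be the skew shape obtained from $\theta$ by deleting the first two cells of each column, or the whole column if it is shorter. If $\Phi_k(s_\theta)$ is Schur-positive, then so is $\psi(s_\eta)$.
\end{lemma}

\begin{proof}[\bf Proof]
We first reduce to $k=2$. Adjoin one variable $z$. As a polynomial in $z$, the function $s_{(n^k)}(z,x_1,x_2,\dots)$ has leading term $z^ns_{(n^{k-1})}$. So the coefficient of $z^{|\theta|}$ in $\Phi_k(s_\theta)(z,x_1,x_2,\dots)$ is $\Phi_{k-1}(s_\theta)$. Such a coefficient of a Schur-positive function is Schur-positive, which gives the reduction.

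For $f\in\Lambda$, put
\[
f^\eps:=f(\eps^{-1},1,1,\eps x_1,\eps x_2,\dots)\in\Lambda[\eps,\eps^{-1}].
\]
If $f$ is Schur-positive, so is the coefficient of each power of $\eps$ in $f^\eps$. Read by columns, a semistandard tableau of shape $(n,n)$ is a multichain of $n$ pairs $(i,j)$ with $i<j$, in the componentwise order. The pairs $(1,2)<(1,3)$ lie below all the others, and each has weight $\eps^{-1}$. Hence
\[
\sum_ns_{(n,n)}^\eps\,t^n=\frac1{(1-t/\eps)^2}\sum_ng_n(\eps)\,t^n,
\]
where $g_n(\eps)$ enumerates the multichains of $n$ pairs that avoid these two.

Among the remaining pairs, $(2,3)$ has weight $1$, the pair $(1,j)$ has weight $x_{j-3}$, and all other weights are divisible by $\eps$. The pair $(2,3)$ is incomparable with $(1,j)$ for every $j\geq4$. Therefore $g_n(\eps)\in\Lambda[\eps]$, and $g_n(0)=h_n+1$ for $n\geq1$.

Let $\psi_\eps$ be the homomorphism that sends $h_n$ to $g_n(\eps)$. By \eqref{coproduct},
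\[
\Phi_2(s_\theta)^\eps=\sum_{\theta'}\eps^{-|\theta'|}\,s_{\theta'}(1,1)\,\psi_\eps(s_{\theta\setminus\theta'}).
\]
The integer $s_{\theta'}(1,1)$ is positive if each column of $\theta'$ has at most two cells, and it is zero otherwise. The initial part $\theta\setminus\eta$ has this property, and it contains every other initial part that does. So the coefficient of $\eps^{-|\theta\setminus\eta|}$ is a positive multiple of $\psi(s_\eta)$.
\end{proof}

For example, $\theta=(2,2,2,2)$ gives $\eta=(2,2)$, and
\[
\psi(s_{22})=(h_2+1)^2-(h_1+1)(h_3+1)=s_{22}-s_3+2s_2-s_1 .
\]
To see that a negative term always appears, we use the hook Schur functions of Berele and Regev \cite{BR}. For lists $w$ and $z$, let $f\mapsto f(w\,|\,z)$ be the homomorphism whose series is $\prod_j(1+z_jt)/\prod_i(1-w_it)$.

\begin{lemma}\label{hook}
Let $w$ and $z$ be lists of $m$ variables each. Then $s_\eta(w\,|\,z)$ is a homogeneous polynomial with non-negative coefficients. It is non-zero if and only if each diagonal of $\eta$ has at most $m$ cells.
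\end{lemma}

\begin{proof}[\bf Proof]
For $m=1$, formula \eqref{coproduct} shows that $s_\eta(w\,|\,z)$ enumerates the ways to split $\eta$ into an initial horizontal strip and a vertical strip. No splitting exists if $\eta$ contains a $2\times2$ square, that is, if some diagonal has two cells. Otherwise, the first cells of the columns form a suitable horizontal strip.

For general $m$, apply \eqref{coproduct} repeatedly. Only splittings of $\eta$ into $m$ successive layers, each with at most one cell on each diagonal, can contribute. Such a splitting exists when no diagonal has more than $m$ cells, because for each $j$ the first $j$ cells of all the diagonals form an initial part of $\eta$.
\end{proof}

\begin{proposition}\label{square}
If the skew shape $\eta$ contains a $2\times2$ square, then $\psi(s_\eta)$ is not Schur-positive.
\end{proposition}

\begin{proof}[\bf Proof]
Let $d\geq2$ be the largest number of cells on a diagonal of $\eta$. Take lists $c$ and $y$ of $d-1$ variables each, and set
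\[
P(c,y):=\psi(s_\eta)(c\,|\,y).
\]
If $\psi(s_\eta)$ were Schur-positive, then $P$ would have non-negative coefficients, by Lemma~\ref{hook}. We will show that $P$ vanishes when all its variables equal $1$, although it is not the zero polynomial.

Put $E(t)=\prod_i(1-c_it)$ and $Y(t)=\prod_i(1+y_it)$. The homomorphism $f\mapsto\psi(f)(c\,|\,y)$ has series
\begin{equation}\label{series}
\frac{Y(t)}{E(t)}+\frac t{1-t}=\frac{(1-t)Y(t)+tE(t)}{(1-t)E(t)} .
\end{equation}
The numerator has constant term $1$ and degree at most $d$. If $c_1=1$, it is divisible by $1-t$. The series is then a quotient of two polynomials of degree at most $d-1$, and Lemma~\ref{hook} gives $P=0$.

To see that $P$ is not identically zero, fix positive values of $c$ and $y$, and replace them by $uc$ and $uy$ for a large real number $u$. Factor the resulting numerator as
\[
(1-t)Y(ut)+tE(ut)=\prod_{j=1}^d(1+z_jt).
\]
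After the substitution $t\mapsto t/u$, the left-hand side tends to $Y(t)$ as $u\to\infty$. By continuity of roots, we can number the $z_j$ so that $z_j/u\to y_j$ for $j<d$. Comparing the coefficients of $t^d$ then shows that
\[
z_d\longrightarrow\zeta:=(-1)^{d-1}\frac{c_1\cdots c_{d-1}}{y_1\cdots y_{d-1}}-1 .
\]
By \eqref{series} and \eqref{coproduct},
\[
P(uc,uy)=\sum_{\eta'}u^{|\eta'|}\,s_{\eta'}\Big(c\ \Big|\ \frac{z_1}u,\dots,\frac{z_{d-1}}u\Big)\,s_{\eta\setminus\eta'}(1\,|\,z_d).
\]
By Lemma~\ref{hook}, only initial parts $\eta'$ with at most $d-1$ cells on each diagonal contribute. All of them are contained in the initial part $\eta_0$ formed by the first $d-1$ cells of each diagonal. Hence
\[
\lim_{u\to\infty}u^{-|\eta_0|}P(uc,uy)=s_{\eta_0}(c\,|\,y)\,s_{\eta\setminus\eta_0}(1\,|\,\zeta).
\]
The first factor is positive, by Lemma~\ref{hook}. The shape $\eta\setminus\eta_0$ has at most one cell on each diagonal, so the second factor is a non-zero polynomial in $\zeta$. As $c$ and $y$ vary, $\zeta$ takes infinitely many values. The limit is therefore non-zero for some choice of $c$ and $y$.
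\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{negative}]
Suppose that $\theta$ contains a rectangle with four rows and two columns. The last two rows of this rectangle lie in the shape $\eta$ of Lemma~\ref{reduce}. By Proposition~\ref{square}, $\psi(s_\eta)$ is not Schur-positive, and so neither is $\Phi_k(s_\theta)$.
\end{proof}

This completes the proof of Theorem~\ref{main}. As a by-product, we see that Theorem~\ref{resolution} cannot be extended to more blocks, even at the level of characters. This is in contrast with the case $k=1$, where the Bernstein--Gelfand--Gelfand resolution exists for every $p$.

\begin{corollary}
Let $k\geq2$ and $p\geq2$, and let $\lambda\in\Z^p$ be strictly decreasing. The element
\[
\sum_{\sigma\in S_p}\sgn(\sigma)\,[M(\sigma\lambda)]
\]
of the Grothendieck group of $\cO$ is the class of a module if and only if $p\leq3$.
\end{corollary}

\begin{proof}[\bf Proof]
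For $p\leq3$, use Lemma~\ref{singular} and Theorem~\ref{resolution}. Suppose that $p\geq4$ and that the sum is the class of a module. Take $\nu_i=m-i$ with $m$ large, and apply the exact functor $\cF_\nu$. By \eqref{value}, the determinant $\det(\rec{\nu_i-\lambda_j})$ is then Schur-positive. By \eqref{JT}, it equals $\Phi_k(s_\mu)$ for a partition $\mu$ with $p$ parts, each at least $2$. This contradicts Theorem~\ref{negative}.
\end{proof}

\begin{remark}\label{gap}
A skew Schur function is unchanged when its shape is rotated by a half turn, so Theorem~\ref{positive} also applies to the rotated shapes. There remain skew shapes to which neither Theorem~\ref{positive} nor Theorem~\ref{negative} applies. We do not know whether $\Phi_k(s_\theta)$ is Schur-positive for \emph{every} skew shape $\theta$ that contains no rectangle with four rows and two columns. A positive answer would determine all the Schur-positive minors of the Toeplitz matrix $(\rec{j-i})$.
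\end{remark}

\begin{thebibliography}{99}

\bibitem{Akin} K. Akin, \emph{On complexes relating the Jacobi--Trudi identity with the Bernstein--Gelfand--Gelfand resolution}, J. Algebra \textbf{117} (1988), 494--503.

\bibitem{AKOS} R. Angarone, J. S. Kim, J. Oh and D. Soskin, \emph{Hadamard products of dual Jacobi--Trudi matrices}, arXiv:2511.08969.

\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{BM} F. Bergeron and P. McNamara, \emph{Some positive differences of products of Schur functions}, arXiv:math/0412289.

\bibitem{CCPS} S. H. Chan, H. Chen, I. Pak and D. Soskin, \emph{Correlation inequalities for Schur positivity}, arXiv:2606.06688.

\bibitem{CFS} V. Chari, G. Fourier and D. Sagaki, \emph{Posets, tensor products and Schur positivity}, Algebra Number Theory \textbf{8} (2014), 933--961.

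\bibitem{CPS} E. Cline, B. Parshall and L. Scott, \emph{Finite-dimensional algebras and highest weight categories}, J. Reine Angew. Math. \textbf{391} (1988), 85--99.

\bibitem{FGJ} S. Fallat, H. Gupta and C. R. Johnson, \emph{Sufficient conditions for total positivity, compounds, and Dodgson condensation}, preprint, 2024.

\bibitem{FFLP} S. Fomin, W. Fulton, C.-K. Li and Y.-T. Poon, \emph{Eigenvalues, singular values, and Littlewood--Richardson coefficients}, Amer. J. Math. \textbf{127} (2005), 101--127.

\bibitem{Gab} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{Hum} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\cO$}, American Mathematical Society, 2008.

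\bibitem{Kempf} G. R. Kempf, \emph{Some wonderful rings in algebraic geometry}, J. Algebra \textbf{134} (1990), 222--224.

\bibitem{Kir} A. N. Kirillov, \emph{Completeness of states of the generalized Heisenberg magnet}, Zap. Nauchn. Sem. LOMI \textbf{134} (1984), 169--189.

\bibitem{LPP} T. Lam, A. Postnikov and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem{LN} T. Le and S. Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Mat} H. Matumoto, \emph{The homomorphisms between scalar generalized Verma modules associated to maximal parabolic subalgebras}, Duke Math. J. \textbf{131} (2006), 75--118.

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

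\bibitem{PP} A. Polishchuk and L. Positselski, \emph{Quadratic algebras}, American Mathematical Society, 2005.

\bibitem{SV} S. V Sam and K. VandeBogert, \emph{From total positivity to pure free resolutions}, preprint, 2024.

\bibitem{Speyer} D. E Speyer, \emph{$L$-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\bibitem{Van} K. VandeBogert, \emph{Ribbon Schur functors}, preprint, 2023.

\bibitem{Zel} A. V. Zelevinsky, \emph{Resolvents, dual pairs, and character formulas}, Funct. Anal. Appl. \textbf{21} (1987), 152--154.

\end{thebibliography}
\end{document}
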